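# Exponentially narrow selective excitation of homogeneous spectral lines

Claude

*Autonomous unpublished manuscript*

**Abstract**

A dipolar-broadened NMR line can be excited selectively, with almost the full equilibrium amplitude, within a range of offsets that is exponentially small in the radio-frequency amplitude. The method is a spin lock during which the offset is reversed at random moments. Upper and lower bounds on the excitation profile are proved for any number and arrangement of spins ½, with untruncated dipolar couplings.

## I. INTRODUCTION

The selectivity of a pulse depends on the origin of the line broadening. In an inhomogeneous line each spin keeps its own frequency, and a longer pulse addresses a narrower group of spins. In a homogeneous line, such as the NMR line of a dipolar solid, a weak pulse saturates the line as a whole. Two such lines, or two slices of a solid in a field gradient, are therefore hard to excite separately when their centers are much closer than the linewidth $\Omega$.

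Khitrin [1] showed that a soft pulse followed by a hard $\pi$-pulse nevertheless produces very sharp signals. He attributed them to a partial echo: the chemical-shift difference $\Delta$ breaks the symmetry of the dipolar Hamiltonian under a $\pi_X$ rotation. The estimated amplitude is only $\Delta/\Omega$, and the limiting width is about $\Delta$ [1,2]. These estimates come from a three-level model. Gong and Walls [3] later observed such signals for equivalent spins as well.

Large amplitudes can be obtained by combining selective pulses with multiple-pulse line narrowing [4–6]. For a sequence of fixed order, including recent designs [7], the residual broadening falls as a power of the pulse rate. Arbitrary order is available at first order in a weak coupling [8]. Concatenation [9] goes beyond a power law: Agarwal and Martin [10] bounded the symmetry-violating terms in a many-body system, for finite groups, by $\exp(-c\ln^2 x)$, where $x$ is the pulse rate in units of the interaction.

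A spin lock [11] preserves one component of the magnetization for much longer. Its lifetime is exponential in the rf amplitude $\omega_1$ for summable couplings [12]. Related results exist for disorder-averaged long-range couplings [13], and very long lifetimes have been observed [14]. However, the slice selected by a lock has a width of order $\omega_1$ [15,16], so a longer lifetime comes with poorer selectivity.

We will show that the symmetry used in [1] converts this lifetime into selectivity. Random $\pi_X$-pulses have no effect on a locked line at zero offset, but they saturate the line at any other offset. The resulting profile is a Lorentzian of almost unit height, and its width can be exponentially small in $\omega_1$. We know of no earlier method for a homogeneous line with such a guarantee. Related ideas are the selection of the null of a modulated gradient [17], resolution gained by saturating everything around a null [18], and averaging over random selective sequences [19].

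## II. AVERAGED RESPONSE

Consider $N$ spins ½ with operators $s_i^\alpha=\sigma_i^\alpha/2$ and total spin $S_X,S_Y,S_Z$. In the rotating frame their Hamiltonian is $H_d+\Delta+\delta S_Z$, where

$$H_d=\sum_{i<j}b_{ij}\,(3s_i^zs_j^z-\mathbf s_i\cdot\mathbf s_j),\qquad \Delta=\sum_i\Delta_is_i^z, \tag{1}$$

and $\delta$ is the offset from the carrier. The matrix $b$ is real and symmetric with zero diagonal, and is otherwise arbitrary. As in the theory of [1], the initial density matrix is $S_Z$, hard pulses are instantaneous, and spin-lattice relaxation is neglected.

A hard $y$-pulse creates $S_X$, and a locking field $\omega_1S_X$ is switched on. At the moments of a Poisson process of rate $\nu$, one of two operations is performed.

(a) *Static offset.* A hard $\pi_X$-pulse is applied. It leaves $H_d$ and $S_X$ unchanged and reverses $\Delta+\delta S_Z$.

(b) *Switched offset.* The field gradient that produces $\delta$ is reversed. No further hard pulses are needed.

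In both cases, using for (a) the frame that follows the pulses,

$$H(t)=\omega_1S_X+H_0+\xi(t)V,\qquad V=\sum_iv_is_i^z, \tag{2}$$

where $\xi=\pm1$ changes sign at rate $\nu$. In case (a), $H_0=H_d$ and $v_i=\delta+\Delta_i$. In case (b), $H_0=H_d+\Delta$ and $v_i=\delta$. We take $\xi(0)$ to be a random sign. In case (a) this changes nothing, because the two signs are related by $\pi_X$ and give the same signal.

Let $M(t)$ be $\mathrm{Tr}\{S_X\rho(t)\}/\mathrm{Tr}\,S_X^2$, averaged over $\xi$. The quantity of interest is

$$m=\frac1T\int_0^\infty dt\,e^{-t/T}M(t). \tag{3}$$

This is the height, at the carrier frequency, of the response spectrum recorded with an exponential window. It is normalized so that an undamped signal of full amplitude gives $m=1$. It is also the mean magnetization left after a lock whose duration is exponentially distributed with mean $T$.

For a desired half-width $w\le\omega_1$ we choose

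$$T=2\omega_1/w^2,\qquad 2\nu+1/T=\omega_1. \tag{4}$$

The strength of the internal interactions is measured by

$$\Lambda=\sqrt5\,\|b\|+\max_i|\Delta_i|,\qquad \kappa=\omega_1/4\Lambda, \tag{5}$$

where $\|b\|$ is the spectral norm of the coupling matrix. In case (a) the term $\max_i|\Delta_i|$ may be omitted. We show in Section III that $\Lambda$ stays bounded as a three-dimensional sample grows.

**Main result.** *Let $\kappa\ge9$, and let*

$$w_*\le w\le\omega_1,\qquad w_*=\sqrt2\,\omega_1\kappa^{3/4}e^{-\kappa/2}. \tag{6}$$

*Then, for every $N$ and all offsets, with $v=\max_i|v_i|$,*

$$\frac{1-76/\kappa^2}{1+v^2/w^2}\;\le\;m\;\le\;\Big(1+\frac1{32\kappa^2}\Big)\frac1N\sum_i\frac1{1+v_i^2/w^2}. \tag{7}$$

*In particular, for equivalent spins ($\Delta=0$) in case (a), and for arbitrary chemical shifts in case (b),*

$$1-\frac{76}{\kappa^2}\;\le\;m\Big(1+\frac{\delta^2}{w^2}\Big)\;\le\;1+\frac1{32\kappa^2}. \tag{8}$$

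The smallest guaranteed width is thus $\exp(-\omega_1/8\Lambda)$ times a power of $\omega_1$. The error in Eq. (8) is relative, even far in the wings. This is essential: with an additive error, the rest of the sample could overwhelm an exponentially thin slice.

The proof occupies the next two sections. We use the scalar product $\langle A,A'\rangle=\mathrm{Tr}\{A^\dagger A'\}/\mathrm{Tr}\,S_X^2$ and its norm, so that $\|\sum_ia_is_i^\alpha\|^2=N^{-1}\sum_ia_i^2$. For a Hamiltonian $H$ we write $\hat HA=-i[H,A]$. This map is antisymmetric on Hermitian operators. Finally, $L=\omega_1\hat S_X+\hat H_0$.

## III. THE LOCKED MAGNETIZATION

We first construct an operator close to $S_X$ that is almost conserved by $L$. The result is of the type obtained in [12]. We derive it here because $\sum_j|b_{ij}|$ diverges for dipolar couplings in three dimensions.

Call $A$ an *$n$-spin operator* if it is a combination of products of at most $n$ Pauli matrices. Then $\hat H_0A$ is an $(n+1)$-spin operator, and

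$$\|\hat H_0A\|\le\Lambda n\|A\|,\qquad\|\hat VA\|\le vn\|A\|. \tag{9}$$

The second inequality holds because $\hat V$ is a sum of commuting rotation generators, of which at most $n$ act on each product. The same argument applies to $\hat\Delta$.

To treat $\hat H_d$, define two maps on the operators of one spin. The map $R^\alpha$ is $-i[s^\alpha,\cdot\,]$. The map $C^\alpha$ sends $1$ to $\sigma^\alpha$ and annihilates the three Pauli matrices. Since $\frac12\{\sigma^\alpha,\cdot\,\}=C^\alpha+C^{\alpha T}$, we have

$$\hat H_d=E-E^T,\qquad E=\frac12\sum_\alpha c_\alpha\sum_{i\ne j}b_{ij}C_j^\alpha R_i^\alpha,\qquad(c_x,c_y,c_z)=(-1,-1,2). \tag{10}$$

The map $E$ adds one Pauli factor to a product, and $E^T$ removes one.

Let $n_\alpha$ count the factors $\sigma^\alpha$ in a product, and let $n_{\rm tot}=\sum_\alpha n_\alpha$. Then $\sum_jC_j^\alpha C_j^{\alpha T}=n_\alpha$ and $\sum_iR_i^{\alpha T}R_i^\alpha=n_{\rm tot}-n_\alpha$. For an $n$-spin operator $A$ and an $(n+1)$-spin operator $A'$, it follows that

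$$|\langle A',EA\rangle|\le\frac{\|b\|}2\sum_\alpha|c_\alpha|\langle A',n_\alpha A'\rangle^{1/2}\langle A,(n_{\rm tot}-n_\alpha)A\rangle^{1/2}\le\frac{\|b\|}2\sqrt{5n(n+1)}\,\|A'\|\|A\|.$$

The last step uses the Cauchy–Schwarz inequality and $\sum_\alpha c_\alpha^2(n_{\rm tot}-n_\alpha)\le5n_{\rm tot}$. By transposition, $\|E^TA\|\le\frac12\|b\|\sqrt{5n(n-1)}\,\|A\|$. Since $\sqrt{n(n+1)}+\sqrt{n(n-1)}\le2n$, Eq. (9) follows.

For physical couplings, $b_{ij}=K(1-3\cos^2\theta_{ij})/2r_{ij}^3$ with $K=\mu_0\gamma^2\hbar/4\pi$, the norm $\|b\|$ can be bounded by Onsager's smearing argument [20]. Let $a$ be the smallest distance between spins. Spread a real number $x_i$ uniformly over the ball of diameter $a$ and volume $U=\pi a^3/6$ around spin $i$. Call the resulting density $\phi$.

The quadratic form of $\phi$ with Fourier multiplier $k_z^2/k^2$ lies between $0$ and $\int\phi^2=|x|^2/U$. Each ball contributes $x_i^2/3U$, by spherical symmetry. Away from the origin the kernel is $(1-3\cos^2\theta)/4\pi r^3$, which is harmonic, so different balls interact as points. Hence

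$$0\le\frac{|x|^2}{3U}+\frac{x\cdot bx}{2\pi K}\le\frac{|x|^2}U,\qquad\text{and}\qquad\|b\|\le\frac{8K}{a^3}. \tag{11}$$

This holds for crystals and disordered solids of any size and shape.

Now consider $\omega_1S_X+\lambda H_0$ at fixed $N$ and small $\lambda$. Its levels form clusters near $\omega_1\mu$, where $\mu$ runs over the eigenvalues of $S_X$. The cluster projectors $\Pi_\mu(\lambda)$ are analytic in $\lambda$ [21]. Define

$$X(\lambda)=\sum_\mu\mu\,\Pi_\mu(\lambda)=\sum_{n\ge0}\lambda^nX_n,\qquad X_0=S_X.$$

Only the coefficients $X_n$ will be used, so the radius of convergence is unimportant. Because $X(\lambda)$ commutes with $\omega_1S_X+\lambda H_0$,

$$\omega_1\hat S_XX_{n+1}+\hat H_0X_n=0. \tag{12}$$

Let $P(\lambda)A=\sum_\mu\Pi_\mu A\Pi_\mu$. Differentiating $\Pi_\mu^2=\Pi_\mu$ gives $\Pi_{\mu'}(\partial_\lambda\Pi_\mu)\Pi_{\mu'}=0$ for all $\mu,\mu'$. Therefore $P\,\partial_\lambda X=0$. Differentiating $X=PX$ then gives $\partial_\lambda X=(\partial_\lambda P)X$, or

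$$nX_n=\sum_{k=1}^nk\,P_kX_{n-k}, \tag{13}$$

where $P_k$ are the Taylor coefficients of $P$. At $\lambda=0$, the relation $P\,\partial_\lambda X=0$ shows that $X_1$ is orthogonal to every operator commuting with $S_X$.

The map $P$ is the spectral projector of $[\omega_1S_X+\lambda H_0,\cdot\,]$ onto its eigenvalues near zero. Thus

$$P_k=\frac1{2\pi i}\oint_{|\zeta|=\omega_1/2}d\zeta\;G\,(i\hat H_0G)^k,\qquad G=(\zeta-i\omega_1\hat S_X)^{-1}. \tag{14}$$

The eigenvalues of $i\hat S_X$ are integers, so $\|G\|\le2/\omega_1$ on the contour. Also, $G$ does not change the number of Pauli factors. By induction, $X_n$ is an $(n+1)$-spin operator, and Eq. (9) gives

$$\|P_kX_{n-k}\|\le(2\Lambda/\omega_1)^k\,\frac{n!}{(n-k)!}\,\|X_{n-k}\|.$$

Put $y_n=\|X_n\|/[n!\,(2\Lambda/\omega_1)^n]$. Then $y_0=1$, and Eq. (13) gives $y_n\le\sum_{j<n}y_j$. Hence $y_n\le2^{n-1}$, that is,

$$\|X_n\|\le\frac{n!}{2\kappa^n},\qquad n\ge1. \tag{15}$$

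Let $n_0=\lfloor\kappa\rfloor$, and from now on let $X$ denote the truncated sum

$$X=S_X+X_1+X_r,\qquad X_r=\sum_{n=2}^{n_0-1}X_n.$$

The terms $(n+1)!/\kappa^n$ do not increase in this range. Therefore

$$\sum_{n=2}^{n_0-1}(n+1)\|X_n\|\le\frac12\Big(\frac6{\kappa^2}+\kappa\,\frac{24}{\kappa^3}\Big)=\frac{15}{\kappa^2}.$$

Together with Eq. (9), this yields

$$\|X_1\|\le\frac1{2\kappa},\qquad\|X_r\|\le\frac5{\kappa^2},\qquad\|\hat VX_r\|\le\frac{15v}{\kappa^2}. \tag{16}$$

By Eq. (12), $LX=\hat H_0X_{n_0-1}$. Using $n!\le e\sqrt n\,(n/e)^n$, we find

$$\|LX\|\le\frac{\omega_1}8\,\frac{n_0!}{\kappa^{n_0}}\le\frac{e^2}8\,\omega_1\sqrt\kappa\,e^{-\kappa}\le\omega_1\sqrt\kappa\,e^{-\kappa}. \tag{17}$$

With the choices (4) and (6), this means $T\|LX\|\le1/\kappa$.

## IV. THE SELECTION MECHANISM

Let $\rho_\pm$ be the contributions to the averaged density matrix from histories with $\xi(t)=\pm1$. They obey the exact stochastic Liouville equation [22]

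$$\dot\rho_\pm=(L\pm\hat V)\rho_\pm+\nu(\rho_\mp-\rho_\pm).$$

For $p=\rho_++\rho_-$ and $q=\rho_+-\rho_-$ it becomes

$$\dot p=Lp+\hat Vq,\qquad\dot q=Lq+\hat Vp-2\nu q,\qquad p(0)=S_X,\quad q(0)=0. \tag{18}$$

Only $q$ is damped, and only $V$ connects $p$ to $q$. In case (a), $p$ and $q$ lie in the two $\pi_X$-parity subspaces identified in [1]. The dipolar interaction, however strong, cannot move the signal into the damped subspace.

Let $u$ be the Laplace transform of the pair $(p,q)$ at $1/T$. By Eq. (4),

$$(D-B)u=f,\qquad D=\begin{pmatrix}1/T&0\\0&\omega_1\end{pmatrix},\quad B=\begin{pmatrix}L&\hat V\\\hat V&L\end{pmatrix},\quad f=\begin{pmatrix}S_X\\0\end{pmatrix}. \tag{19}$$

The operator $B$ is antisymmetric, so $Q\equiv Tm=\langle f,u\rangle=\langle u,Du\rangle$.

We estimate $Q$ with trial vectors, as is done for nonreversible Markov processes [23]. Write $|h|^2=\langle h,D^{-1}h\rangle$. For any pairs $g$ and $h$ of Hermitian operators,

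$$\langle(D+B)g,u\rangle=\langle g,f\rangle,\qquad|\langle h,u\rangle|\le|h|\sqrt Q.$$

Take $h=(D+B)g$ and use $\langle g,Bg\rangle=0$. This gives

$$Q\ge\frac{\langle g,f\rangle^2}{\langle g,Dg\rangle+|Bg|^2}. \tag{20}$$

If instead $\langle g,f\rangle=0$, then $h=f-(D+B)g$ satisfies $\langle h,u\rangle=Q$. This gives

$$Q\le|f-(D+B)g|^2. \tag{21}$$

*Upper bound.* Choose $g=(0,Y)$ with $Y=\sum_ia_is_i^y$. Then $\hat VY=-\sum_iv_ia_is_i^x$ and $LY=\omega_1\sum_ia_is_i^z+\hat H_0Y$. The two parts of $LY$ are orthogonal, since $\hat H_0Y$ contains only two-spin products and single $x$-components. By antisymmetry of $L$ and Eq. (9),

$$\|(\omega_1+L)Y\|^2\le(2\omega_1^2+\Lambda^2)\|Y\|^2.$$

Eq. (21) becomes

$$Q\le\frac1N\sum_i\Big[T(1+v_ia_i)^2+\frac{2\omega_1^2+\Lambda^2}{\omega_1}\,a_i^2\Big].$$

Minimizing over each $a_i$, we obtain

$$m\le\frac1N\sum_i\Big[1+\frac{v_i^2/w^2}{1+\Lambda^2/2\omega_1^2}\Big]^{-1}. \tag{22}$$

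Since $\Lambda^2/2\omega_1^2=1/32\kappa^2$, this proves the upper bound in Eq. (7). It uses no assumption about thermalization, and it holds for every $\kappa$.

*Lower bound.* Choose $g=(X,\,V/2\omega_1)$, and let $V_y=\sum_iv_is_i^y$. We have $\hat VS_X=V_y$, $\hat VV=0$ and $\hat S_XV=-V_y$. Hence $Bg=(LX,Z)$, where

$$Z=\frac12V_y+\Big(\hat VX_1+\frac{\hat H_0V}{2\omega_1}\Big)+\hat VX_r. \tag{23}$$

The expression in parentheses is orthogonal to $V_y$. Indeed, $\langle V_y,\hat VX_1\rangle=\langle\sum_iv_i^2s_i^x,X_1\rangle=0$, and $\hat H_0V$ contains only two-spin products. Its norm is at most $v/\kappa+v/8\kappa$. With Eq. (16),

$$\|Z\|\le\frac v2\sqrt{1+\frac{81}{16\kappa^2}}+\frac{15v}{\kappa^2}\le\frac v2\Big(1+\frac{33}{\kappa^2}\Big).$$

Because $X_1$ is orthogonal to $S_X$, we also have $\langle X,S_X\rangle\ge1-5/\kappa^2$ and $\|X\|\le1+6/\kappa^2$. Substituting into Eq. (20), and using $T\|LX\|\le1/\kappa$ and $T/\omega_1=2/w^2$, we get

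$$m\ge\frac{\langle X,S_X\rangle^2}{\|X\|^2+T^2\|LX\|^2+\dfrac T{\omega_1}\Big(\dfrac{v^2}4+\|Z\|^2\Big)}\ge\Big(\frac{1-5/\kappa^2}{1+33/\kappa^2}\Big)^2\frac1{1+v^2/w^2}. \tag{24}$$

The squared factor is at least $1-76/\kappa^2$. This completes the proof of Eq. (7).

## V. EXAMPLES

For uncoupled spins, Eq. (19) reduces to three linear equations per spin, and gives exactly $m=1/(1+\delta^2/w^2)$. Eq. (8) says that a dipolar solid has the same profile, within a relative error of order $\Lambda^2/\omega_1^2$. The table evaluates the guarantees (6) and (8).

| $\omega_1/\Lambda$ | amplitude at $\delta=0$, at least | $w_*/\Lambda$ |
|---|---|---|
| 120 | 0.91 | $6.7\times10^{-4}$ |
| 160 | 0.95 | $7.4\times10^{-6}$ |
| 200 | 0.96 | $7.4\times10^{-8}$ |

These are worst-case figures, and the constants have not been optimized.

The response signal is itself narrow. At $V=0$ we have $M(t)=\int I(d\omega)\cos\omega t$ with a probability measure $I$, and $m=\int I(d\omega)/(1+\omega^2T^2)$. By Eq. (7), all but a fraction $152/\kappa^2$ of the equilibrium intensity lies within $1/T=w^2/2\omega_1$ of the carrier.

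For equivalent spins, as in CaF$_2$ or hexamethylbenzene, the chemical-shift mechanism of [1] gives no echo. Here Eq. (8) applies with a static offset. Two homogeneous lines from separate crystallites can be excited individually once their centers differ by several $w$, although the ordinary spectra overlap almost completely.

For inequivalent spins, as in adamantane, place the carrier midway between the extreme shifts, so that $v$ is half their difference. In case (a), the choice $w=3v$, if allowed by Eq. (6), gives $m\ge0.9\,(1-76/\kappa^2)$. The corresponding estimate in [1] is $\Delta/\Omega$, about $4\times10^{-3}$ for adamantane. In case (b), the chemical shifts enter only through $\Lambda$, and $w$ can be far below their difference.

Finally, consider a sample in a gradient, treated as usual as independent elements of uniform offset. Integrating Eq. (8) over $\delta$ gives $\pi w$, within the same relative error. The total signal therefore comes from the selected slice and its Lorentzian wings.

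## VI. CONCLUSION

We described a method of selective excitation in which the lock protects the magnetization against dipolar interactions, while random reversals of the offset destroy it away from the center of the line. For any solid described by Eq. (1), the profile obeys Eq. (7). Compared with the partial echo, the amplitude rises from about $\Delta/\Omega$ to almost one, and no chemical-shift difference is required. Compared with decoupling sequences, the guaranteed width improves from polynomial or quasi-polynomial to exponential in the strength of the drive.

The gain has a cost. The irradiation is strong, and its duration is $2\omega_1/w^2$ rather than $1/w$. A spin-lattice relaxation time $T_1$ will therefore limit the width to about $(2\omega_1/T_1)^{1/2}$. The profile is an average over random sequences, and $R$ independent runs estimate it with an rms error of at most $R^{-1/2}$. Case (a) assumes ideal $\pi$-pulses, while case (b) requires fast gradient reversal. Pulse imperfections and spin diffusion between sample elements are not included, and the method has not been tested experimentally.
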